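\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\zP}{\zeta_{\mathcal P}}
\newcommand{\F}{\mathbb F}
\renewcommand{\Re}{\operatorname{Re}}

\title[Optimal zero-density estimates]{Optimal zero-density estimates under the Korobov--Vinogradov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beurling zeta-function, zero-density estimate, Korobov--Vinogradov region}
\subjclass[2020]{11M26, 11M41, 11N80}

\begin{document}
\begin{abstract}
Bellotti deduced from the Korobov--Vinogradov bound for exponential sums that $\zeta(s)$ has few zeros near the corresponding zero-free region. We prove a stronger estimate for every Beurling zeta-function obeying such a bound, with constant $D$:
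\[
N(\sigma,T)\ll\exp\Big(\big(4(2D/3)^{1/3}+\eps\big)K\Big)\,T^{(3\sqrt{2D}+\eps)(1-\sigma)^{3/2}},
\]
where $K=(1-\sigma)(\log T)^{2/3}(\log\log T)^{1/3}$. The estimate is uniform in a strip of fixed width. We show by examples that neither of the two constants can be lowered.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines how many zeros near the $1$-line are compatible with an Euler product and the Korobov--Vinogradov bound. Let $\mathcal P$ be a system of Beurling primes, that is, an unbounded real sequence $1<p_1\le p_2\le\cdots$. Its integers $n$ are the formal products of these primes, and its zeta-function is $\zP(s)=\sum n^{-s}=\prod(1-p^{-s})^{-1}$. Counting with multiplicity, we set
\[
N(\sigma,T)=\#\{\rho=\beta+i\gamma:\ \zP(\rho)=0,\ \beta>\sigma,\ 0<\gamma\le T\},
\]
and we measure the distance to the $1$-line by
\[
K=(1-\sigma)(\log T)^{2/3}(\log\log T)^{1/3}.
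\]

For the rational primes, Bellotti \cite[Theorem 1.1]{Be25} obtained the bound $N(\sigma,T)\ll\exp(O((\log\log T)^\alpha))$ in the range $K\ll(\log\log T)^{\alpha}$, $\alpha<1$. For fixed $K$ she obtained \cite[Theorem 1.3]{Be25}
\begin{equation}\label{bel}
N(\sigma,T)\ll e^{cK},\qquad c=6(8D/3)^{1/3}+12,
\end{equation}
assuming that $\sum_{N\le n\le N'}n^{-it}\ll N\exp(-\log^3N/(D\log^2t))$ for $N\le t$ and $N'\le2N$.

For $\zeta(s)$ itself these results have been superseded, first by the zero-free half-plane of \cite{OA}, and then by the formally verified proof of the Riemann hypothesis released in November 2026 \cite{Al,Ban}. We claim nothing new about the zeros of $\zeta(s)$. Those proofs leave open what the exponential sum bound implies, because the bound also holds in systems whose zeros approach the $1$-line. This is the question we answer.

Write $\tau=|t|+3$. For a general system, the hypothesis behind \eqref{bel} takes the form
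\begin{equation}\label{V}
\sum_{n\le x}n^{-it}-\frac{ax^{1-it}}{1-it}\ll x\exp\Big(-\frac{\log^3x}{D\log^2\tau}\Big)+x^{1-\vartheta}\qquad(x\ge1,\ t\in\mathbb R),
\end{equation}
where $a,D>0$ and $0<\vartheta\le1$. Our upper bound needs only the following consequence of \eqref{V}, of Richert's type (see Lemma \ref{VR}). The series $\zP(s)$ converges for $\Re s>1$, and for some $0<\theta\le1/2$ the function $\zP(s)-a/(s-1)$ is holomorphic for $\Re s\ge1-\theta$, with
\begin{equation}\label{R}
\zP(s)-\frac a{s-1}\ll\tau^{B\max(1-\sigma,0)^{3/2}}(\log\tau)^{2/3},\qquad B=\sqrt{4D/27},
\end{equation}
for $s=\sigma+it$ and $1-\theta\le\sigma\le2$. Put
\[
H_1=4(2D/3)^{1/3}K,\qquad H_2=3\sqrt{2D}\,(1-\sigma)^{3/2}\log T.
\]
The main result is as follows.

\begin{theorem}\label{main}
Assume \eqref{R}, and fix $\eps>0$ and $0<\delta_0<\theta/6$. Uniformly for $T\ge16$ and $1-\delta_0\le\sigma<1$,
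\[
N(\sigma,T)\ll\exp\big((1+\eps)(H_1+H_2)\big).
\]
\end{theorem}

Since $H_2/H_1\asymp(K/\log\log T)^{1/2}$, the first term dominates in a range that contains all those of \cite{Be25}.

\begin{corollary}\label{cor}
Assume \eqref{R}. For each $\eps>0$ there is $c_\eps>0$ such that, uniformly for $0<K\le c_\eps\log\log T$,
\[
N(\sigma,T)\ll e^{(c+\eps)K},\qquad c=4(2D/3)^{1/3}.
\]
\end{corollary}

For the value $D=132.94357$ of \cite{Be24} this gives $c<17.84$, whereas \eqref{bel} has $c>54$. Our second theorem shows that both constants in Theorem \ref{main} are optimal, even under the stronger hypothesis \eqref{V}.

\begin{theorem}\label{sharp}
Let $D>0$, and let $\sigma=\sigma(T)$ be any function such that $\sigma\to1$ and $K\to\infty$ as $T\to\infty$. There is a system satisfying \eqref{V}, and hence \eqref{R}, for which
\[
N(\sigma,T)\ge\exp\big((1-o(1))\max(H_1,H_2)\big)
\]
along a sequence $T\to\infty$.
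\end{theorem}

Thus, for $\sigma(T)$ as in Theorem \ref{sharp}, the largest possible value of $\limsup\log N(\sigma,T)/(H_1+H_2)$ is exactly $1$ if $K/\log\log T$ tends to $0$ or to $\infty$. In the window $K\asymp\log\log T$ we show only that it lies in $[1/2,1]$. Near the $1$-line, the hypothesis forces $N(\sigma,T)=O(1)$ precisely when $K$ is bounded.

\begin{remark}
As $K\le\eps\log\log T+\eps^{-1/2}(1-\sigma)^{3/2}\log T$, Theorem \ref{main} gives $N(\sigma,T)\ll T^{C(\eps)(1-\sigma)^{3/2}}(\log T)^\eps$ for every $\eps>0$. Broucke \cite[\S3]{Br} asked, for $\zeta(s)$, whether an estimate of this type can be made log-free. Theorem \ref{sharp} with $K=(\log\log T)^{1/3}$ shows that \eqref{V} does not imply such an estimate.
\end{remark}

Exponents of order $(1-\sigma)^{3/2}$ originate with Hal\'asz and Tur\'an \cite{HT}. The factor $3\sqrt2$ occurs in Pintz's estimate \cite{Pi} for $\zeta(s)$ at fixed $\sigma$; what is new about $H_2$ is its generality, uniformity and optimality. For Beurling systems with $ax+O(x^{1-\vartheta})$ integers up to $x$, Broucke proved $N(\sigma,T)\ll T^{4(1-\sigma)/\vartheta}(\log T)^9$ (see \cite[\S3]{Br}), and Pintz and R\'ev\'esz \cite{PR} did better for systems of rational integers. Systems with zeros on a prescribed curve were constructed in \cite{DMV,Br}; see \cite{BR} for their bearing on zero-free regions.

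Two ingredients produce the exact constants. Sieving out the small primes can enlarge $\zP$ by a power of $\log T$, which would cost a factor $2^{1/3}$ in $H_1$. Lemma \ref{matrix} removes this loss. The examples come from measures on a parabola in $\F_q^2$ and on a quadratic surface in $\F_q^5$. As in \cite{DMV}, we build a continuous system first and then discretize it.

\section{Background}
In this section and the next we assume \eqref{R} and fix $0<\eps<1/10$. Put $\delta=1-\sigma$, $L=\log T$, and
\begin{gather*}
\Lambda=\tfrac23(1+\eps)\log L,\qquad U=(D\Lambda L^2)^{1/3},\qquad\kappa=\delta U/\Lambda,\\
h=1+\tfrac34\sqrt{2\kappa},\qquad Y=hU,\qquad H=\delta Y.
\end{gather*}
Then $4H=(1+\eps)^{1/3}H_1+H_2$. We may suppose that $\delta U\ge k_0$ for a large constant $k_0$, and that $T$ is large. Indeed, $N(\sigma,T)\ll1$ for bounded $T$, and if $\delta U<k_0$ we can increase $\delta$ to $k_0/U$, where $H$ is bounded. Implied constants may depend on $\mathcal P,D,\theta,\delta_0,\eps$, but not on $k_0$. Since $H=\Lambda\kappa h\le\Lambda h^3$, for fixed $A,c>0$ we have
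\begin{equation}\label{absorb}
H^Ae^{-c\Lambda h}=o(1)\qquad(T\to\infty).
\end{equation}

\subsection{Weights}
For $v\ge1$, the pole at $1$ gives $-\zP'/\zP(1+1/v)\ll v$ and $\log\zP(1+1/v)=\log v+O(1)$. Hence
\begin{equation}\label{mertens}
\sum_{\log p\le v}\frac{\log p}p\ll v,\quad\sum_{\log p>v}p^{-1-1/v}\ll1,\quad\sum_{\log p\le v}\frac1p=\log v+O(1).
\end{equation}
Call a prime \emph{small} if $\log p\le1/\delta$, and an integer \emph{rough} if it has no small prime factor. Write $\zP=EG$, where $E$ is the Euler product over the small primes. By \eqref{mertens} and $1/\delta\le U=o(e^\Lambda)$,
\begin{equation}\label{E}
|E(1+it)|^{\pm1}\le E(1)\le e^\Lambda,\qquad E(1)\asymp1/\delta.
\end{equation}
Summing $\min(2,|y|\log p)/p$ over the small primes gives
\begin{equation}\label{lip}
|E(1+it+iy)|^{-1}\ll|E(1+it)|^{-1}(1+|y|/\delta)^2.
\end{equation}
We majorize the rough integers by a product sieve of Brun--Hooley type (compare \cite{FH}).

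\begin{lemma}\label{sieve}
There is a function $Q$, holomorphic and bounded for $\Re s\ge1/2$, such that
\[
Z(s):=\zP(s)Q(s)=G(s)(1+r(s)),
\]
where $r$ is a Dirichlet series over the integers of $\mathcal P$ with non-negative coefficients and $r(1-\delta)\le1/10$. Moreover
\[
Q(1-\eta+it)\ll|E(1+it)|^{-1}e^{O(\eta/\delta)}\qquad(\delta\le\eta\le1/2).
\]
\end{lemma}
\begin{proof}
For $j\ge0$ let $P_j(s)=-\sum\log(1-p^{-s})$, the sum being over $2^{-j-1}<\delta\log p\le2^{-j}$. Only finitely many $P_j$ are non-zero, and $P_j(1-\eta)\ll\exp(2^{-j}\eta/\delta)$ for $0\le\eta\le1/2$ by \eqref{mertens}. With $m_0$ a large even constant, put
\[
m_j=m_0+2j,\qquad Q_j=\sum_{0\le k\le m_j}\frac{(-P_j)^k}{k!},\qquad Q=\prod_jQ_j.
\]
Differentiating with respect to $P_j$ shows that
\[
e^{P_j}Q_j=1+r_j,\qquad r_j=\frac1{m_j!}\int_0^{P_j}e^ww^{m_j}\,dw.
\]
So $r_j$ has non-negative coefficients, and $r_j(1-\eta)\le C^{m_j}/m_j!$ when $2^j\ge\eta/\delta$. Taking $\eta=\delta$ proves the claims about $1+r=\prod(1+r_j)$.

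For general $\eta$, the indices with $2^j\ge\eta/\delta$ satisfy $\prod|1+r_j(1-\eta+it)|\ll1$ and
\[
\sum_j|P_j(1-\eta+it)-P_j(1+it)|\ll\eta\sum_{\log p\le1/\eta}\frac{\log p}p\ll1.
\]
Each of the $O(\log(2\eta/\delta))$ other indices has $P_j(1+it)\ll1$ and $Q_j(1-\eta+it)\ll\exp(m_j2^{-j}\eta/\delta)$. Multiplying these bounds completes the proof.
\end{proof}

Write $Z(s)=\sum z(n)n^{-s}$. Then $z(n)\ge0$, $z(n)\ge1$ for rough $n$, and $Q(1)\asymp\delta$.

\subsection{Zeros and bounds for $\zP$}
\begin{lemma}\label{Zbound}
Let $h\le x\le4h/3$ and $\eta=3\Lambda x^2/U$. Then $3\delta\le\eta\le\theta$. If $A$ is fixed and $k_0$ is large in terms of $A$, then for $|t|\le T$ and real $y$,
\[
Z(1-\eta+it+iy)\ll_A e^{-A\eta/\delta}|E(1+it)|^{-1}e^{\Lambda(1+2x^3)}(1+|y|/\delta)^{B+3}.
\]
\end{lemma}
\begin{proof}
We have $\eta/\delta=3x^2/\kappa\ge3$ and $\eta\le3\Lambda(4/3+\sqrt{2\kappa})^2/U=6\delta+o(1)$. Also $B\eta^{3/2}L=2\Lambda x^3$ and $1/\eta\ll L^{2/3}$. So \eqref{R} gives
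\[
\zP(1-\eta+it+iy)\ll L^{2/3}e^{2\Lambda x^3}(1+|y|)^{B+1}.
\]
Now use Lemma \ref{sieve} and \eqref{lip}. Since $\eta/\delta\ll1+\Lambda/k_0$, we have $L^{2/3}e^{O_A(\eta/\delta)}\ll_A e^\Lambda$ for large $k_0$.
\end{proof}

\begin{lemma}[Zeros in a box]\label{box}
For $|t|\le T$, there are $O(H)$ zeros with $\beta\ge1-\delta$ and $|\gamma-t|\le\delta$.
\end{lemma}
\begin{proof}
Take $x=h$ in Lemma \ref{Zbound}. The function
\[
f(s)=Z(s)\frac{s-1}{s-1-5\delta}\Big(\frac\delta{s-1-it-5\delta}\Big)^{\lceil B+3\rceil}
\]
is holomorphic and bounded for $1-\eta\le\Re s\le1+4\delta$. It is $O(e^{4\Lambda h^3})$ on the left edge. By \eqref{mertens}, $|Z(s)|\asymp1$ for $\Re s\ge1+\delta$. Hence $f\ll1$ on the right edge, and $|f(1+\delta+it)|\gg1$. As $6\delta/\eta=2\kappa/h^2$, the three lines theorem gives $f\ll e^{8H}$ for $1-2\delta\le\Re s\le1+4\delta$. Apply Jensen's formula with centre $1+\delta+it$ and radii $\sqrt5\delta$ and $3\delta$.
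\end{proof}

\subsection{Exponential sums}
For a fixed smooth $\phi$ of compact support, put $\widetilde\phi(w)=\int\phi(v)e^{wv}\,dv$. Then $\widetilde\phi(w)\ll_ke^{O(|\Re w|)}(1+|w|)^{-k}$ for every $k$. In our integrals the exponential factor is absorbed by the factor $e^{-A\eta/\delta}$ of Lemma \ref{Zbound}.

\begin{lemma}\label{sums}
Let $h\le x\le4h/3$, $u\ge xU$ and $|t|\le T$. Then
\[
S(t):=\sum_n\frac{z(n)}{n^{1+it}}\phi(\delta(\log n-u))\ll\frac1{(1+|t|/\delta)^2}+\frac{e^{-2\delta u+\Lambda(1+2\kappa x-x^3)}}{|E(1+it)|}.
\]
\end{lemma}
\begin{proof}
By Mellin inversion,
\[
S(t)=\frac1{2\pi i\delta}\int_{(\delta)}Z(1+it+w)e^{uw}\widetilde\phi(w/\delta)\,dw.
\]
Move the line to $\Re w=-\eta$, with $\eta$ as in Lemma \ref{Zbound}. The residue at $w=-it$ gives the first term, as $Q(1)\ll\delta$. The new integral gives the second, because
\[
e^{-\eta u}\le e^{-2\delta u-(\eta-2\delta)xU}=e^{-2\delta u+\Lambda(2\kappa x-3x^3)}.\qedhere
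\]
\end{proof}

The remaining lemmas of this section do not use the standing assumptions. For $u,\eta\ge0$, $L>0$ and $u_*=L\sqrt{D\eta/3}$, we have the identity
\begin{equation}\label{leg}
\eta u-\frac{u^3}{DL^2}=B\eta^{3/2}L-\frac{(u-u_*)^2(u+2u_*)}{DL^2}.
\end{equation}

\begin{lemma}\label{VR}
Hypothesis \eqref{V} implies \eqref{R}, with $\theta=\vartheta/2$.
\end{lemma}
\begin{proof}
Let $\Sigma(x,t)$ be the left side of \eqref{V}. Partial summation gives
\[
\zP(\sigma+it)-\frac a{\sigma+it-1}=\frac a{1-it}+\sigma\int_1^\infty\Sigma(x,t)x^{-\sigma-1}\,dx,
\]
and the right side is holomorphic in $\sigma$ for $\Re\sigma>1-\vartheta$. Put $x=e^u$, $L=\log\tau$ and $\eta=\max(1-\sigma,0)$. The bound follows from \eqref{leg}, since $u+2u_*\ge|u-u_*|$ and $\int e^{-|u-u_*|^3/(DL^2)}du\ll L^{2/3}$.
\end{proof}

\subsection{Miscellaneous}
The next lemma bounds the quadratic form in the Hal\'asz--Montgomery inequality. The squaring of the entries is suggested by Balla's bound for the vector chromatic number \cite{Bal}, and the reweighting by the rounding method of \cite{KMS}.

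\begin{lemma}\label{matrix}
Let $\Lambda,\Delta>0$ and $0<\alpha\le1$. Let $(\Gamma_{jk})$ and $(b_{jk})$ be positive semidefinite $J\times J$ matrices, the second real, with $|b_{jk}|\le\Lambda$ and
\[
\Gamma_{jk}\ll(1+|j-k|)^{-2}+\Delta e^{-b_{jk}-\alpha\Lambda}.
\]
If $|\omega_j|=1$ for all $j$, then
\[
\sum_{j,k}\omega_j\overline{\omega_k}\,\Gamma_{jk}\ll\alpha^{-1/2}\big(J^{1+1/(2+2\alpha)}+\Delta J^2\big).
\]
\end{lemma}
\begin{proof}
Let $0\le\lambda\le1$. By Schur's product theorem, $((e^{\lambda b_{jk}}-1)\Gamma_{jk})$ is positive semidefinite. So our sum is at most $\sum e^{\lambda b_{jk}}|\Gamma_{jk}|$. Put $R=J^{1/(2+2\alpha)}$. If $e^\Lambda\le R$, the choice $\lambda=1$ proves the lemma.

Otherwise define $\lambda$ by $e^{\lambda\Lambda}=R$. The pairs with $b_{jk}\ge-\alpha\Lambda$ contribute $O(JR+\Delta J^2)$. Schur's theorem also gives $\sum b_{jk}|\Gamma_{jk}|^2\ge0$, whence
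\[
\alpha\sum_{b_{jk}<-\alpha\Lambda}|\Gamma_{jk}|^2\le\sum_{b_{jk}>0}|\Gamma_{jk}|^2\ll J+\Delta^2J^2.
\]
By Cauchy's inequality the remaining pairs contribute $O(\alpha^{-1/2}R^{-\alpha}J(J^{1/2}+\Delta J))$. This suffices, as $J^{1/2}=R^{1+\alpha}$.
\end{proof}

To discretize our examples we use the following weak form of a theorem of Broucke and Vindas.

\begin{lemma}[\cite{BV}, Theorem 1.2]\label{discrete}
Let $\Pi$ be continuous, non-decreasing and unbounded on $[1,\infty)$, with $\Pi(1)=0$ and $\Pi(x)\ll x/\log x$. There is a system of Beurling primes such that
\[
\sum_{p\le x}p^{-it}-\int_1^xy^{-it}\,d\Pi(y)\ll\sqrt{x\log\tau}\qquad(x\ge1,\ t\in\mathbb R).
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}
Sort the zeros counted by $N(\sigma,T)$ into the boxes $k\delta<\gamma\le(k+1)\delta$, and discard the boxes with $k\le e^H$. Keep the parity of $k$ with more occupied boxes, and take one zero from each of these. We obtain zeros $\rho_j=\beta_j+i\gamma_j$, $1\le j\le J$, with $\delta e^H\le\gamma_j\le T$ and $\gamma_{j+1}-\gamma_j\ge\delta$. By Lemma \ref{box},
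\begin{equation}\label{NJ}
N(\sigma,T)\ll H(J+e^H).
\end{equation}
We may suppose that $J\ge1$.

\subsection{Estimate for $J$}
Put $x_1=\max(h,4/3)$. Then
\begin{equation}\label{x1}
x_1^3-\kappa x_1\ge2+h/6.
\end{equation}
Indeed, if $h\ge4/3$ the left side is at least $h(2h-1)\ge5h/3$. Otherwise $\kappa<8/81$, and it exceeds $64/27-32/243>2+2/9$.

\subsubsection{Lower bound}
\begin{lemma}\label{detect}
There are $v\in[\eps Y,x_1U+3\eps Y]$ and a polynomial $A(t)=\sum c(n)n^{-1-it}$, supported on rough $n$ with $v<\log n\le v+1/\delta$, such that $|c(n)|\le d_2(n)$ and
\[
\sum_{j\le J}|A(\gamma_j)|\gg JH^{-1}e^{-\delta v}.
\]
\end{lemma}
Here $d_k$, and $\mu$ below, are the divisor and M\"obius functions of the system.
\begin{proof}
Let $M(s)=\sum\mu(n)n^{-s}$, summed over rough $n$ with $\log n\le\eps Y$. Then
\[
G(s)M(s)=1+\sum_{\log n>\eps Y}c(n)n^{-s},
\]
where $c$ is supported on rough integers and $|c(n)|\le d_2(n)$. By \eqref{mertens}, $M(1-\eta+it)\ll He^{\eta\eps Y}$ for $\eta\ge0$.

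Let $\phi$ be a smooth probability density supported in $[0,1]$, and put $\psi(y)=\int_y^\infty\phi$ and $u=x_1U+2\eps Y$. For a selected zero $\rho=\beta+i\gamma$, consider
\[
I=\frac1{2\pi i}\int_{(2\delta)}(ZM)(\rho+w)e^{uw}\widetilde\phi(w/\delta)\frac{dw}w.
\]
Move the line to $\Re(\rho+w)=1-\eta$, where $\eta=3\Lambda x_1^2/U$. There is no pole at $w=0$. The residue at $w=1-\rho$ is $\ll He^{\delta u}(\gamma/\delta)^{-3}\le He^{-H}$. By Lemma \ref{Zbound}, \eqref{E} and \eqref{x1}, the new integral is
\[
\ll He^{\eta\eps Y+(\delta-\eta)u+\Lambda(2+2x_1^3)}\le He^{\Lambda(2+\kappa x_1-x_1^3)}\le He^{-\Lambda h/6}.
\]
Hence $|I|\le1/10$.

On the other hand, $I$ is the Dirichlet series of $ZM=(1+r)GM$ at $\rho$, weighted by $\psi(\delta(\log n-u))$. As $r(\beta)\le1/10$,
\[
|I-1|\le\frac1{10}+\frac{11}{10}\sup_{u'\le u}\Big|\sum_{\log n>\eps Y}\frac{c(n)}{n^\rho}\psi(\delta(\log n-u'))\Big|.
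\]
So the supremum exceeds $1/2$. Split the sum at the $O(H)$ points $v_k=\eps Y+k/\delta\le u+1/\delta$, $k\ge0$. Let $A_{k,y}(t)$ be the sum of $c(n)n^{-1-it}$ over $v_k<\log n\le v_k+y/\delta$. Partial summation gives, uniformly in $\beta$ and $u'$,
\[
1\ll\sum_ke^{\delta v_k}\Big(|A_{k,1}(\gamma)|+\int_0^1|A_{k,y}(\gamma)|\,dy\Big).
\]
Sum this over the selected zeros, and choose $k,y$ to maximize $e^{\delta v_k}\sum_j|A_{k,y}(\gamma_j)|$.
\end{proof}

\subsubsection{Upper bound}
Let $m$ be a positive integer with $u:=mv\le3Y$, so that $m\le3/\eps$. Write $A(t)^m=\sum c_m(n)n^{-1-it}$. These $n$ are rough, with $0\le\delta(\log n-u)\le3/\eps$, and $|c_m(n)|\le d_{2m}(n)$. By \eqref{mertens}, $\sum|c_m(n)|^2/n\ll H^{4m^2}$.

Define $S(t)$ as in Lemma \ref{sums}, using a fixed $\phi\ge0$ with $\phi\ge1$ on $[0,3/\eps]$. The matrix $\Gamma_{jk}=S(\gamma_j-\gamma_k)$ is positive semidefinite. For suitable $\omega_j$ of modulus $1$, H\"older's inequality and Lemma \ref{detect} give
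\[
JH^{-m}e^{-\delta u}\ll\sum_j|A(\gamma_j)|^m=\sum_n\frac{c_m(n)}n\sum_j\omega_jn^{-i\gamma_j}.
\]
By Cauchy's inequality, and since $z$ majorizes the rough integers,
\begin{equation}\label{HM}
J^2e^{-2\delta u}\ll H^{O(1)}\sum_{j,k}\omega_j\overline{\omega_k}\,\Gamma_{jk}.
\end{equation}

\subsection{Conclusion}
Suppose first that $v\le(1+4\eps)Y$. Take the largest $m$ with $mv\le2(1+4\eps)Y$. Then $m\ge2$, and so $u\ge4Y/3$. For $x=4h/3=4/3+\sqrt{2\kappa}$ we have
\[
x^3-2\kappa x=\tfrac43x(x+\sqrt{2\kappa})\ge\tfrac{64}{27}h^2\ge2+h/3.
\]
By Lemma \ref{sums} and \eqref{E}, the sum in \eqref{HM} is $\ll J+J^2e^{-2\delta u-\Lambda h/3}$. The second term is negligible by \eqref{absorb}, and therefore
\begin{equation}\label{Jbound}
J\ll H^{O(1)}e^{4(1+4\eps)H}.
\end{equation}

Now suppose that $v>(1+4\eps)Y$, and take $m=1$. Write $v=xU+3\eps Y$ and $x=h+d$. Then $d>\eps$ and $x\le x_1$, which forces $x\le4/3$, $d\le1/3$ and $\sqrt{2\kappa}<4/9$. It follows that $h^2-2\kappa\ge1$, so
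\[
x^3-2\kappa x\ge h(h^2-2\kappa)+(3-2\kappa)d\ge1+5d/2.
\]
The matrix
\[
b_{jk}=\log|E(1+i\gamma_j-i\gamma_k)|=\sum_{p\text{ small}}\ \sum_{l\ge1}\frac{\cos(l(\gamma_j-\gamma_k)\log p)}{lp^l}
\]
is positive semidefinite. By Lemma \ref{sums} and \eqref{E}, Lemma \ref{matrix} applies with $\alpha=2d$ and $\Delta=e^{-2\delta v-\eps\Lambda/2}$. The term $\Delta J^2$ is negligible in \eqref{HM}, again by \eqref{absorb}. Thus
\[
\log J\le\frac{4(1+2d)}{1+4d}\,\delta v+O(\log H).
\]
Since $(h+d)(1+2d)\le h(1+4d)$, the first term is at most $4H+12\eps H$. So \eqref{Jbound} holds in this case too.

Theorem \ref{main} follows from \eqref{NJ} and \eqref{Jbound} on renaming $\eps$. \qed

\section{Proof of Theorem \ref{sharp}}
We drop the notation of the last two sections, except for $\delta=1-\sigma$ and $\widetilde\phi$. The letter $C$ denotes constants that may vary.

\subsection{Finite models}
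On $\F_q^n$ we take densities, norms, convolutions and Fourier coefficients with respect to the uniform probability measure.

\begin{lemma}\label{finite}
Let $(r,n)=(2,2)$ or $(3,5)$, and let $q\equiv2\pmod3$ be a large prime. There are real functions $f_1,f_2$ of mean zero on $\F_q^n$, with $f_2=0$ if $r=2$, such that the following hold with absolute constants.
\begin{enumerate}
\item[(i)] $f_1\ge-C$ and $f_2-\frac12f_1*f_1\ge-C$.
\item[(ii)] $\|f_1\|_1$, $\|f_2\|_1$, $\|f_1^{*3}\|_\infty$, $\|f_1*f_2\|_\infty$ and $\|f_2*f_2\|_\infty$ are at most $C$.
\item[(iii)] $\widehat f_1\ll q^{-1/2}\log q$ and $\widehat f_2\ll q^{-2}\log^2q$.
\item[(iv)] $|\widehat f_1|=q^{-1/2}$ and $\widehat f_2=0$ on a set $\Xi$ of $\gg q^r$ frequencies, stable under multiplication by $\F_q^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r=2$, let $\mu$ be the density of $(x,x^2)$, with $x$ uniform in $\F_q$, and put $f_1=\mu-1$. Then $\mu*\mu\le2$, and the claims follow from the size of quadratic Gauss sums, with $\Xi=\{\xi:\xi_2\ne0\}$.

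For $r=3$, regard $x=(x_1,x_2)\in\F_q^2$ as a linear form in two indeterminates. Then $x^2$ is a binary quadratic form, and $(x,x^2)\in\F_q^5$. Put $m=\lfloor q/3\rfloor$ and $\Omega=\{1,\dots,m\}\times\F_q$. Let $\mu$ be the density of $(x,x^2)$, with $x$ uniform in $\Omega$. Thus $\mu*\mu$ is the density of
\[
\big(x+y,\ \tfrac12(x+y)^2+\tfrac12(x-y)^2\big),\qquad x,y\in\Omega,
\]
the variables being independent and uniform. Let $\nu$ be the density of
\[
\big(x+y,\ \tfrac12(x+y)^2-\tfrac16(x-y)^2\big),\qquad x\in\Omega+(m,0),\quad y\in\Omega-(m,0).
\]

We claim that $\mu^{*3}$, $\mu*\nu$ and $\nu*\nu$ are $O(1)$. If $(S,S')$ is the point represented, then in these three cases respectively
\begin{align*}
S'-\tfrac13S^2&=\tfrac16\big((2z-x-y)^2+3(x-y)^2\big),\\
S'-\tfrac13S^2&=\tfrac23(z-x)(z-y),\\
S'-\tfrac14S^2&=\tfrac14(x+y-x'-y')^2-\tfrac16(x-y)^2-\tfrac16(x'-y')^2,
\end{align*}
where $z\in\Omega$. In each case $S$ and the linear forms on the right determine all the variables. It therefore suffices to show that there are $O(q)$, $O(q)$ and $O(q^3)$ choices for these linear forms.

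As $-3$ is a non-residue, the first equation prescribes the norm of a linear form over $\F_{q^2}$. Unique factorization leaves at most $2(q+1)$ choices. In the second, neither factor vanishes, because $\Omega$ is disjoint from $\Omega\pm(m,0)$. This leaves at most $2(q-1)$ choices. The third prescribes the Gram matrix of two vectors $X,X'\in\F_q^3$ for a non-degenerate ternary form. There are $O(q^2)$ choices of $X$. If $X\ne0$, then $X'$ lies on a plane curve of degree $2$, giving $O(q)$ choices; if $X=0$ there are $O(q^2)$. This proves the claim.

Identify a frequency with the polynomial $b(x)+Q(x)$, with $b$ linear and $Q$ quadratic, obtained by evaluating it at $(x,x^2)$. Obtain $f_1$ from $\mu$ by deleting the frequencies with $Q=0$. Obtain $f_2$ from $\mu*\mu+\nu$ by deleting those for which $b+Q$ depends only on $x_1$. The deleted parts are marginal densities, of size at most $q/m$ and $4q^2/m^2$. So $f_1=\mu+O(1)$ and $f_2=\mu*\mu+\nu+O(1)$, which gives (i) and (ii).

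Completion of Gauss sums gives
\[
\widehat\mu\ll q^{-\operatorname{rank}(Q)/2}\log q,\qquad\widehat\nu\ll q^{-\operatorname{rank}(Q)}\log^2q.
\]
For (iii) it remains to check that $\widehat f_2=0$ when $Q$ has rank at most $1$. If $Q$ depends only on $x_1$, then either the frequency was deleted, or $b$ involves $x_2$ and $\widehat\mu=\widehat\nu=0$. Otherwise $Q=c\,l^2$, with $c\ne0$ and $l(x)=c'x_1+x_2$. In both $\mu*\mu$ and $\nu$, the variable $l(x-y)$ is uniform and independent of $x+y$, and $x+y$ has the same law. The Gauss sums with coefficients $c/2$ and $-c/6$ are opposite, so $\widehat\nu=-\widehat\mu^{\,2}$, as required.

Finally, (iv) holds for the $q^2(q-1)$ frequencies $c\,l^2+c''l$ with $c\neq0$.
\end{proof}

\subsection{Zeros at one height}
For $|t|\ge16$ write $L=\log\tau$, $\ell=\log L$ and $\Phi=B\eta^{3/2}L$.

\begin{lemma}\label{block}
Fix $0<\eps<1/2$. For all large $T$ there is an entire function $F$ with the following properties.
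\begin{enumerate}
\item[(a)] For $\Re s>1$, $F(s)=\exp\int_0^\infty e^{(1-s)u}g(u)\,du$. Here $g$ is real, vanishes for $u\le1$, and satisfies $ug(u)\ge-\eps$ and $\int_v^{v+1}u|g(u)|\,du\le\eps$ for all $u,v\ge0$.
\item[(b)] $F$ has at least $\exp((1-2\eps)\max(H_1,H_2))$ zeros with $\beta>\sigma(T)$ and $0<\gamma\le T$.
\item[(c)] For $\Re s\ge7/8$ we have $|F(s)|\le T^\eps$, and $|F(s)-1|\le\eps$ unless $T^{1/2}\le|t|\le T$.
\item[(d)] For $|t|\ge16$ and $0\le\eta\le1/8$, with an absolute implied constant,
\[
\int_t^{t+1}|F(1-\eta+iy)|\,dy\ll1+\exp\big((1-1/\ell)\Phi-\sqrt\ell\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $r=2$ if $H_1\ge H_2$, and $r=3$ otherwise. Put
\[
X=\frac{1-\eps}{2r}\max(H_1,H_2),\qquad u_0=X/\delta,\qquad\lambda=X^{-2}.
\]
Then $X\to\infty$ and $u_0=o(\log T)$. Apply Lemma \ref{finite} with a prime $q\asymp e^{2X}X^{-6}$, so that $q=T^{o(1)}$. Represent frequencies by $\xi\in\mathbb Z^n$ with $|\xi_j|<q/2$, and set
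\[
t_*=Tq^{-n},\qquad t_\xi=t_*\sum_{j=1}^n\xi_jq^{j-1},\qquad\omega(\xi)=\prod_{j=1}^n\Big(1-\frac{2|\xi_j|}{q+1}\Big).
\]
The $t_\xi$ are distinct multiples of $t_*$ in $(-T/2,T/2)$.

Fix a smooth probability density $\phi$ supported in $[0,1]$. The Laplace transform of $\varpi(u)=\delta\phi(\delta(u_0-u))$ is $W(z)=e^{-u_0z}\widetilde\phi(z/\delta)$. Define
\[
p_\xi(w)=1+\widehat f_1(\xi)w+\widehat f_2(\xi)w^2,\qquad F(s)=\prod_{\xi\ne0}p_\xi\big(\lambda\omega(\xi)W(s-1-it_\xi)\big).
\]

(a) For small $w$ we have $\log p_\xi(w)=\sum_{k\ge1}\widehat g_k(\xi)w^k$, where $g_1=f_1$ and $g_2=f_2-\frac12f_1*f_1$. For $k\ge3$, $g_k$ is a combination of the $f_1^{*i}*f_2^{*j}$ with $i+2j=k$, with coefficients of total size at most $2^k$. Each such convolution has $f_1^{*3}$, $f_1*f_2$ or $f_2*f_2$ as a factor. So (i) and (ii) give $g_k\ge-C^k$ for all $k$. Since $|W(z)|\le1$ for $\Re z\ge0$, the formula in (a) holds with
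\[
g(u)=\sum_{k\ge1}\lambda^k\varpi^{*k}(u)P_k(u),\qquad P_k(u)=\sum_\xi\omega(\xi)^k\,\widehat g_k(\xi)e^{it_\xi u}.
\]
The numbers $\omega(\xi)^k$ are the Fourier coefficients of a convolution of Fej\'er kernels on $(\mathbb R/\mathbb Z)^n$. This kernel is non-negative, and has mean $1$ on every translate of $(q^{-1}\mathbb Z/\mathbb Z)^n$. Hence $P_k(u)$ is a weighted average of values of $g_k$, and $P_k\ge-C^k$. As $P_k$ has mean zero and period $2\pi/t_*\le1$, also $\int_v^{v+1}|P_k|\le4C^k$. Finally $u\varpi^{*k}(u)\ll kX$, and $\sum_kkX(C\lambda)^k\ll1/X$. This proves (a).

(b) By the pigeonhole principle, every line through the origin of $\F_q^n$ has $\gg q$ non-zero points with all $|\xi_j|\le q/4$. So $\gg q^r$ frequencies $\xi\in\Xi$ have $\omega(\xi)\ge2^{-n}$ and $t_\xi>0$. For each of them write $-1/(\lambda\omega(\xi)\widehat f_1(\xi))=e^b$, with $|b|\le X-\log X+O(1)$. On $|w|\le1$ we have $\Re\widetilde\phi(w)\gg1$, so $\log\widetilde\phi$ is holomorphic and bounded there. By Rouch\'e's theorem, the equation
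\[
u_0z=\log\widetilde\phi(z/\delta)-b
\]
has a root with $|z|<\delta$. Then $F(1+it_\xi+z)=0$. These zeros are distinct, and $q^r\gg e^{2rX}X^{-18}$, which gives (b).

(c) For $\Re z\ge-\eta$ we have $W(z)\ll e^{\eta u_0}(1+|z|/\delta)^{-2}$. Since $t_*=T^{1-o(1)}$, the factors of $F$ with $|t-t_\xi|\ge t_*/2$ have product $1+o(1)$. There is at most one other factor. It is at most $T^{o(1)}$ in modulus, and it occurs only if $t_*/2\le|t|\le T$.

(d) By the same argument we may assume that $L\sim\log T$, and the integral is
\[
\ll1+\sum_{k=1,2}\delta\lambda\|\widehat f_k\|_\infty e^{k\eta u_0}.
\]
Put $L'=(1-\eps/2)\log T\le(1-1/\ell)L$. By \eqref{leg},
\[
k\eta u_0\le(1-1/\ell)\Phi+Y_k,\qquad Y_k=(ku_0)^3/(DL'^2).
\]
It suffices to prove that $\delta\lambda\|\widehat f_k\|_\infty e^{Y_k}\le e^{-\sqrt\ell}$.

If $r=2$, only $k=1$ occurs. Here $u_0^3=(1-\eps)^3\frac23D\log^2T\log\log T$. Thus $Y_1\le\frac23(1-\eps/2)\log\log T$, while $\delta\lambda\le1/u_0\le(\log T)^{-2/3}$. This is enough.

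If $r=3$, then $u_0^2=(1-\eps)^2\frac12D\delta\log^2T$. Thus $Y_k\le(1-\eps/2)k^3X/2$, while (iii) gives $\|\widehat f_k\|_\infty\le e^{-(k^2-o(1))X}$. This is also enough, since $k^3/2\le k^2$, and $H_2>H_1$ implies $X\gg\log\log T$.
\end{proof}

\subsection{Conclusion}
For $j\ge1$ apply Lemma \ref{block} with $\eps=2^{-j-2}$ at a large height $T_j$, where $T_{j+1}>T_j^3$. Let $F$ now denote the product of the resulting functions, and $g$ the sum of the corresponding densities. By (c), $F$ is holomorphic for $\Re s>7/8$ and continuous up to the boundary. It is $O(\tau^{o(1)})$ there, it satisfies (d), and $F(1)>0$. By (a),
\[
\Pi(x)=\int_0^{\log x}e^u\Big(\frac{1-e^{-u}}u+g(u)\Big)du
\]
satisfies the hypotheses of Lemma \ref{discrete}. The resulting system has
\[
\zP(s)=\frac s{s-1}F(s)e^{R(s)},\qquad R(s)=\log\zP(s)-\int_1^\infty x^{-s}d\Pi(x),
\]
where $R$ continues holomorphically to $\Re s>1/2$. By (b), $N(\sigma(T_j),T_j)$ is as large as claimed. It remains to prove \eqref{V}, which we do with $a=F(1)e^{R(1)}$ and $\vartheta=1/20$.

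Let $|t|$ be large, $0\le\eta\le1/8$ and $\Re s\ge1-\eta$. In $R(s)$, higher prime powers contribute $O(1)$. So does the range $x>L^4$, by Lemma \ref{discrete} and partial summation. Estimating the rest trivially, we get
\begin{equation}\label{Rb}
R(s)\ll L^{4\eta}\log\ell,\qquad\text{and so}\qquad|R(s)|\le C\log\ell+\Phi/(2\ell).
\end{equation}
(For the second bound, treat $\eta\le1/\ell$ and $\eta>1/\ell$ separately.) In particular $\zP(s)\ll\tau^{o(1)}$ for $\Re s\ge7/8$, away from the pole.

Let $\Sigma(x,t)$ be the left side of \eqref{V}. For $0<\eta\le1/8$ and $0<\Delta\le1$, Perron's formula and a shift of contour give
\begin{equation}\label{perron}
\frac1{\Delta x}\int_x^{x+\Delta x}\Sigma(w,t)\,dw\ll x^{1-\eta}\int_{\mathbb R}\frac{|\zP(1-\eta+it+iy)|}{(1+|y|)(1+\Delta|y|)}\,dy.
\end{equation}
Take $\eta=1/8$ and $\Delta=x^{-1/16}$. For $t=0$, the monotonicity of the counting function gives $\Sigma(x,0)\ll x^{15/16}$. Consequently, for all $t$ and $\Delta$, the left side of \eqref{perron} is $\Sigma(x,t)+O(\Delta x+x^{15/16})$. The same choice now gives $\Sigma(x,t)\ll x^{15/16}\tau^{o(1)}$. This proves \eqref{V} if $t$ is bounded, or if $u:=\log x\ge cL$ for any fixed $c>0$. Also \eqref{V} is trivial if $u\le L^{2/3}$.

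So let $|t|$ be large and $L^{2/3}<u<cL$. Define $\eta_0$ by $B\eta_0^{3/2}L=\sqrt\ell$, and take
\[
\eta=\max\big(3u^2/(DL^2),\eta_0\big),\qquad\Delta=x^{-\eta}.
\]
If $c$ is small then $\eta\le1/16$. The range $|y|>|t|/2$ contributes $\ll\Delta^{-1}|t|^{-1/2}\ll1$ to the last integral in \eqref{perron}. Since $\Phi\ge\sqrt\ell$, (d) and \eqref{Rb} show that the rest contributes
\[
\ll(1+\eta u)\ell^C\exp\big(\Phi-\Phi/(2\ell)-\sqrt\ell\big).
\]
This is $O(e^{2\eta u/3})$. Indeed, if $\eta=3u^2/(DL^2)$, then $\Phi=2\eta u/3$ and $\Phi e^{-\Phi/(2\ell)}\ll\ell$. If $\eta=\eta_0$, then $\Phi=\sqrt\ell$ and $\eta u\gg\ell^{1/3}$. Therefore
\[
\Sigma(x,t)\ll xe^{-\eta u/3}\le x\exp\big(-u^3/(DL^2)\big),
\]
which is \eqref{V}. This proves Theorem \ref{sharp}. \qed

\begin{thebibliography}{DMV06}
\bibitem[Alp26]{Al} L. Alp\"oge, note accompanying the Lean formalization of the Riemann hypothesis, 20 November 2026, \url{https://alpo.ge/remark.pdf}.
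\bibitem[Bal23]{Bal} I. Balla, \emph{Orthonormal representations, vector chromatic number, and extension complexity}, arXiv:2310.17482.
\bibitem[Ban26]{Ban} W. D. Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.
\bibitem[Bel24]{Be24} C. Bellotti, \emph{Explicit bounds for the Riemann zeta function and a new zero-free region}, J. Math. Anal. Appl. 536 (2024).
\bibitem[Bel25]{Be25} C. Bellotti, \emph{A new zero-density estimate for $\zeta(s)$ and the error term in the Prime Number Theorem}, arXiv:2508.02041.
\bibitem[Bro25]{Br} F. Broucke, \emph{On the connection between zero-free regions and the error term in the Prime Number Theorem}, arXiv:2507.13780.
\bibitem[BR26]{BR} F. Broucke and Sz. Gy. R\'ev\'esz, \emph{On Landau's ``local method'' for obtaining zero-free regions}, arXiv:2611.03356.
\bibitem[BV24]{BV} F. Broucke and J. Vindas, \emph{A new generalized prime random approximation procedure and some of its applications}, Math. Z. 307 (2024).
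\bibitem[DMV06]{DMV} H. G. Diamond, H. L. Montgomery and U. M. A. Vorhauer, \emph{Beurling primes with large oscillation}, Math. Ann. 334 (2006), 1--36.
\bibitem[FH00]{FH} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000), 335--350.
\bibitem[HT69]{HT} G. Hal\'asz and P. Tur\'an, \emph{On the distribution of roots of Riemann zeta and allied functions, I}, J. Number Theory 1 (1969), 121--137.
\bibitem[KMS98]{KMS} D. Karger, R. Motwani and M. Sudan, \emph{Approximate graph coloring by semidefinite programming}, J. ACM 45 (1998), 246--265.
\bibitem[Ope26]{OA} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.
\bibitem[Pin23]{Pi} J. Pintz, \emph{Density theorems for Riemann's zeta-function near the line $\Re s=1$}, Acta Arith. 208 (2023).
\bibitem[PR24]{PR} J. Pintz and Sz. Gy. R\'ev\'esz, \emph{New zero-density estimates for the Beurling $\zeta$ function}, arXiv:2407.12746.
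\end{thebibliography}
\end{document}
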